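# The Kalfagianni–Lin theorem on $n$-hyperbolic knots: counterexamples, the sharp bound, and a short proof of a corrected version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalfagianni and Lin state that the Vassiliev invariants of an $n$-hyperbolic knot vanish up to an order $l(n)$ that tends to infinity. We set out to simplify their proof, but the theorem is false as stated. For every $n$ we construct an $n$-hyperbolic knot of genus one with a nonzero invariant of order 3. We also construct a single knot that is $n$-hyperbolic for all $n$ and has a nonzero invariant of order 4. The best possible bound is $l(n)=2$. Under a stronger hypothesis, which counts distinct generators in a commutator, we give a short proof of the linear bound $l(n)=n$.

## 1. Statements

Write $G^{(1)}=G$ and $G^{(m+1)}=[G^{(m)},G]$. Call a knot *$n$-trivial* if every Vassiliev invariant of order $\le n$ takes the same value on it as on the unknot.

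We use the definitions of [KL1, Definitions 2.1 and 3.1]. A Seifert surface $S$ is *regular* if it has a spine that is isotopic in $S^3$ to the standard bouquet of circles. The isotopy may braid the edges at the vertex, so a regular spine looks like a braid capped by hooks [KL1, Figure 1].

As in [KL1, §3a], the circles $\gamma_1,\beta_1,\dots,\gamma_g,\beta_g$ of the spine form a symplectic basis of $H_1(S)$. Their meridians $x_1,y_1,\dots,x_g,y_g$ freely generate $\pi=\pi_1(S^3\setminus S)$. Put
$$\pi[i]=\pi/\langle\!\langle x_j,y_j: j<i\rangle\!\rangle .$$
The surface and its boundary are *$n$-hyperbolic* if, for each $i$, one of the push-offs $\gamma_i^\pm$ lies in $\pi[i]^{(n+1)}$.

### Previous results

The main theorem of [KL1] (Theorem 2, restated there as Theorem 3.2) was published as [KL2, Theorem 1.1]. It reads as follows.

> **Claim.** There are integers $l(n)>\log_2\frac{n-5}{144}$ such that every $n$-hyperbolic knot is $l(n)$-trivial. In particular, if a knot is $n$-hyperbolic for all $n$, then all its Vassiliev invariants vanish.

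Both papers argue by a long analysis of band projections. I know of no other proof and no earlier counterexample. Kalfagianni and Lin also observed that these knots have trivial Alexander polynomial. Conant [C] proved that a knot bounding an *embedded* grope of class $n$ is $\lceil n/2\rceil$-trivial. His hypothesis is different, and his theorem is not affected.

### What is new

**Theorem A.** *There is a Vassiliev invariant $c_3$ of order 3, zero on the unknot, with the following property. For every $k\ge1$ there is a $(2k+2)$-hyperbolic surface $S_k$ of genus one with $c_3(\partial S_k)=\pm2^k$.*

The Claim gives $l(n)\ge3$ for $n\ge581$, so $S_{290}$ refutes its first sentence. The second sentence fails for an independent reason.

**Theorem B.** *There is a surface of genus three that is $n$-hyperbolic for all $n$ and whose boundary is not 4-trivial.*

**Corollary C.** *For every $n\ge1$, the largest $l$ such that all $n$-hyperbolic knots are $l$-trivial is $l=2$.*

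Call a spine *paired* if, for each $i$, the four ends of $\gamma_i$ and $\beta_i$ are consecutive around the vertex in $S$.

**Theorem D.** *Let $S$ have a paired regular spine. Suppose that, for each $i$, some push-off of $\gamma_i$ dies in every quotient of $\pi[i]$ obtained by keeping $x_i$ and at most $n$ other generators and killing the rest. Then $\partial S$ is $n$-trivial.*

The hypothesis on the push-off holds whenever it is a product of iterated commutators, each involving at least $n+1$ *distinct* generators other than $x_i$.

No result of [KL1] or [KL2] is used below.

## 2. Standard tools

We use Magnus's theorems on a free group $F$ [MKS, Chapter 5]. The quotient $F/F^{(m)}$ is torsion-free. An element $u$ lies in $F^{(m)}$ exactly when its Magnus expansion is $1$ plus terms of degree $\ge m$. In that case $u-1\in I^m$, where $I\subset\mathbb ZF$ is the augmentation ideal.

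**Lemma 1** (Stanford [S1]). *For $w\in F$, let $K(w)$ be obtained by inserting, at a fixed place in a knot diagram, a pure braid that depends multiplicatively on $w$. Let $v$ be an invariant of order $\le d$.*

1. *The value $v(K(w))$ depends only on $w$ modulo $F^{(d+1)}$.*
2. *If $d\le3$ and $v(K(1))=0$, then $w\mapsto v(K(w))$ is additive on $F^{(2)}$.*

*Proof.* A pure braid can be undone by crossing changes. So $w-1$ maps to a signed sum of braids with one double point, and the linear extension of $w\mapsto v(K(w))$ kills $I^{d+1}$. This gives (1). For (2), use $uu'-u-u'+1=(u-1)(u'-1)\in I^4$. ∎

Our invariants come from the lowest coefficient $P(K)\in\mathbb Z[s^{\pm1}]$ of the HOMFLY polynomial [LM, Proposition 22]. It equals $1$ on the unknot, and taking the mirror image replaces $s$ by $s^{-1}$. If the oriented smoothing of a crossing is a link $K'\cup K''$ with linking number $\ell$, then
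$$P(K_+)=s\,P(K_-)+(1-s)\,s^{\ell}P(K')P(K''). \tag{1}$$

Put $s=1+h$ and $P(K)=\sum c_j(K)h^j$. Then $c_j$ has order $\le j$. To see this, extend $P$ to links by $P(L)=s^{\mathrm{lk}L}\prod P(L_i)$, where $\mathrm{lk}L$ is the total linking number. The difference $P(L_+)-P(L_-)$ is $h(P(L_-)-P(L_0))$ at a self-crossing and $hP(L_-)$ otherwise. So each double point contributes a factor $h$.

Let $a_2$ be the $z^2$-coefficient of the Conway polynomial. Comparing coefficients in (1) gives $P=1-a_2h^2+c_3h^3+\cdots$ and
$$c_3(K_+)-c_3(K_-)=a_2(K')+a_2(K'')-a_2(K_-)-\tbinom{\ell}{2}. \tag{2}$$
On knots with $a_2=0$, taking the mirror image changes the sign of $c_3$.

## 3. Proof of Theorem A

A trivial tangle has a reflection that inverts Dehn twists but acts trivially on the fundamental group of its exterior. We use braids that are almost fixed by this reflection. The symmetry forces the push-offs deep into the lower central series, but it does not kill $c_3$.

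This reflection is familiar from work on two-bridge link groups [ORS]. The recursion below is the Thue–Morse recursion, used as in the Mal'cev and Neumann–Taylor laws for nilpotent groups [NT].

### 3.1 The words

Let $\Gamma$ be the free group on $a,b$. Let $w\mapsto\bar w$ be the automorphism $a\mapsto a^{-1}$, $b\mapsto b^{-1}$. Define
$$u_0=b^{-1}aba^{-1},\qquad u_{k+1}=u_k\bar u_k .$$
All these words lie in $\Gamma^{(2)}$.

**Lemma 2.** *We have $\bar u_k\equiv u_k$ modulo $\Gamma^{(2k+3)}$.*

*Proof.* The bar acts on $\Gamma^{(2)}/\Gamma^{(3)}$ by $(-1)^2$, which gives the case $k=0$. Suppose $\bar u_k=u_kd$ with $d\in\Gamma^{(2k+3)}$. Then $u_{k+1}=u_ku_kd$ and $\bar u_{k+1}=u_kdu_k$. These agree modulo $[\Gamma^{(2)},\Gamma^{(2k+3)}]\subset\Gamma^{(2k+5)}$. ∎

### 3.2 The reflection

Let $C=D^2\times[-1,1]$ contain two vertical strands. Their exterior is $X=\Omega\times[-1,1]$, where $\Omega$ is a disc with two holes. Let $Q=X\cap\partial C$, a sphere with four holes. The reflection $\rho(z,t)=(z,-t)$ and the projection $\varphi:X\to\Omega$ satisfy $\varphi\rho=\varphi$.

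Let $a$ act on $Q$ as the Dehn twist along the equator $\partial D^2\times\{0\}$. Let $b$ act as the Dehn twist along the boundary of a vertical disc separating the strands. Extend both by the identity to $\partial X$ and to $\partial C$. The reflection preserves both curves and reverses orientation. Hence
$$\rho w\rho=\bar w\qquad(w\in\Gamma)$$
as mapping classes of $Q$ relative to its boundary.

**Lemma 3.** *Suppose $\bar w\equiv w$ modulo $\Gamma^{(m)}$. If a closed curve $c\subset\partial X$ is null-homotopic in $X$, then $w(c)$ lies in $\pi_1(X)^{(m)}$.*

*Proof.* **Step 1.** Let $\eta$ be any path in $Q$ with ends on $\partial Q$. Let $G=\pi_1(Q)$, based at the start of $\eta$, and put $\delta(u)=u(\eta)\eta^{-1}$. We prove the standard fact that
$$u\in\Gamma^{(j)}\ \Longrightarrow\ \delta(u)\in G^{(j)}. \tag{3}$$

The case $j=1$ is trivial. Assume (3) for $j$ and for all such paths. The group $G$ is generated by boundary loops joined to the base point by paths. So any $u\in\Gamma^{(j)}$ acts trivially on $G/G^{(j+1)}$. Any $f\in\Gamma$ acts trivially on $H_1(Q)$, and hence on the central subgroup $G^{(j)}/G^{(j+1)}$. Therefore, modulo $G^{(j+1)}$,
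$$\delta(uf)=u(\delta(f))\,\delta(u)\equiv\delta(f)\,\delta(u)\equiv f(\delta(u))\,\delta(f)=\delta(fu).$$
Thus the paths $uf(\eta)$ and $fu(\eta)$ differ by a loop in $G^{(j+1)}$. Applying $(fu)^{-1}$ gives $\delta(u^{-1}f^{-1}uf)\in G^{(j+1)}$. The elements with $\delta\in G^{(j+1)}$ form a subgroup, so (3) holds for $j+1$.

**Step 2.** Join the two holes of $\Omega$ to its outer boundary by disjoint arcs $\alpha_1,\alpha_2$. The discs $\alpha_i\times[-1,1]$ cut $X$ into a ball. Their boundaries $\ell_1,\ell_2$ therefore normally generate the kernel of $\pi_1(\partial X)\to\pi_1(X)$. It suffices to treat $c=\ell_i$.

The curve $\ell_i$ consists of a path $\eta$ in $Q$ and a vertical segment. The segment is fixed by $w$ and collapsed by $\varphi$. So $w(\ell_i)$ represents
$$\lambda(w)=\varphi(w(\eta))\in\pi_1(\Omega)=\pi_1(X).$$
Since $\rho$ reverses $\eta$,
$$\lambda(\bar w)=\varphi\rho w\rho(\eta)=\varphi w(\eta^{-1})=\lambda(w)^{-1}.$$
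On the other hand, $\bar w=uw$ with $u\in\Gamma^{(m)}$. Applying (3) to the path $w(\eta)$ gives $\lambda(\bar w)\equiv\lambda(w)$ modulo $\pi_1(X)^{(m)}$. So $\lambda(w)^2$ is trivial in the torsion-free group $\pi_1(X)/\pi_1(X)^{(m)}$, and hence so is $\lambda(w)$. ∎

### 3.3 The surfaces

Write $S^3=C\cup C'$, with $C'$ the complementary ball. In the vertical plane containing the strands, draw a $\rho$-symmetric theta graph $\Theta$, with one vertex above $C$ and one below. Its edges $e_1,e_2$ meet $C$ in the two strands, and its edge $e_3$ misses $C$. Its three cycles are
$$\gamma=e_1\cup e_3,\qquad\beta=e_2\cup e_3,\qquad J=e_1\cup e_2 .$$

Thicken $\Theta$ in its plane. For odd integers $p,q,r$, insert that many half twists in the bands $e_1,e_2,e_3$, outside $C$. This is the usual genus one surface of the pretzel knot $(p,q,r)$.

Now cut out $C$ and glue it back, identifying $z\in\partial C'$ with $w(z)\in\partial C$. The result is again $S^3$. It contains a surface $S_{pqr}(w)$, with boundary $K_{pqr}(w)$, and a knot $J(w)$.

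Equivalently, we insert a pure braid in a collar of $\partial C$, each letter of $w$ being a full twist of two bands. So Lemma 1 applies to $K_{pqr}(w)$ and to $J(w)$. Define
$$S_k=S_{-1,-1,1}(u_k).$$

**Every $S_{pqr}(w)$ is regular.** Contract $e_3$ within the surface to get a bouquet spine $\Sigma=\gamma\cup\beta$. For $w=1$ it is the standard bouquet, and it meets $C'$ in a cone on four points. Coning extends $w$ to a homeomorphism of $C'$ that preserves this cone. So regluing does not change the pair $(S^3,\Sigma)$. In particular, $\gamma$ and $\beta$ are always unknotted.

**The surface $S_k$ is $(2k+2)$-hyperbolic.** The closure of $S^3\setminus X$ is a regular neighbourhood of the surface. So $\pi=\pi_1(X)$, and the push-offs may be drawn on $\partial X$.

First take $w=1$. The cycle $\gamma$ bounds a face of the planar graph $\Theta$, and it carries two opposite half twists. Along $\gamma$, the normal to the surface turns through $180^\circ$ and then turns back. One push-off $c$ therefore stays on the side of that face and can be pushed into it. So $c$ is null-homotopic in $X$.

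After regluing by $u_k$, this push-off is the curve $u_k(c)\subset\partial X$. By Lemmas 2 and 3 it lies in $\pi^{(2k+3)}$, as required.

### 3.4 The invariant

**Lemma 4.** *We have $a_2(J(u_k))=\pm2^k$.*

*Proof.* The twist $b$ extends over $C$ preserving $J\cap C$. The twist $a$ extends over $C'$ preserving $J\cap C'$. Hence
$$J(u_0)=J(b^{-1}\cdot ab\cdot a^{-1})=J(ab).$$
This is the two-bridge knot formed from two clasps, that is, a trefoil or figure-eight knot. So $a_2(J(u_0))=\pm1$.

The reflection shows that $J(\bar w)$ is the mirror image of $J(w)$, so the two knots have the same $a_2$. Since $J(1)$ is the unknot, Lemma 1(2) gives $a_2(J(u_{k+1}))=2a_2(J(u_k))$. ∎

The next computation is in the spirit of the formulas for genus one knots in [L].

Let $w=u_k$. The inserted braid is a product of commutators of pure braids, so it changes no linking numbers. Thus $S_{pqr}(w)$ and $S_{pqr}(1)$ have the same Seifert matrix. Put
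$$d(p,q,r)=c_3(K_{pqr}(w))-c_3(K_{pqr}(1)).$$

Changing $p$, $q$ or $r$ by 2 is a crossing change. Its oriented smoothing cuts the corresponding band and leaves the boundary of an annulus. The two components are copies of $\beta$, $\gamma$ or $J(w)$, respectively.

The last two terms of (2) depend only on the Seifert matrix, so they cancel in $d$. Since $\beta$, $\gamma$ and $J(1)$ are unknotted, $d$ is independent of $p$ and $q$, and it changes by $\pm2a_2(J(w))$ when $r$ changes by 2.

The pretzel knots $(-1,-1,1)$ and $(1,1,-1)$ are trivial. Lemma 4 therefore gives
$$c_3(K_{-1,-1,1}(u_k))-c_3(K_{1,1,-1}(u_k))=\pm2^{k+1}. \tag{4}$$

Both knots in (4) have $a_2=0$, because they have Seifert matrices of the unknot. The reflection shows that $K_{1,1,-1}(u_k)$ is the mirror image of $K_{-1,-1,1}(\bar u_k)$. For $k\ge1$ we have $\bar u_k\equiv u_k$ modulo $\Gamma^{(4)}$. So Lemma 1(1) gives
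$$c_3(K_{1,1,-1}(u_k))=-c_3(K_{-1,-1,1}(\bar u_k))=-c_3(\partial S_k).$$
Substituting in (4) gives $c_3(\partial S_k)=\pm2^k$. This proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 The surface

Let $D$ be a round horizontal disc at height 0. Mark twelve feet on $\partial D$ in the cyclic order
$$\gamma_1,\ \beta_1,\ (\gamma_2,\beta_2,\gamma_2,\beta_2),\ \gamma_1,\ \beta_1,\ (\gamma_3,\beta_3,\gamma_3,\beta_3).$$
Each circle of the spine consists of two radii and an arc in the upper half-space. Only the feet of $\gamma_i$ and $\beta_i$ interlace, so the circles form a symplectic basis.

All the arcs except $\beta_1$ are rectangular arches standing vertically over the chords joining their feet. The arch $\gamma_1$ has height 1, the arches $\gamma_2,\gamma_3$ have height 4, and the arches $\beta_2,\beta_3$ have height 5. Let $E_i$ be the vertical disc under $\gamma_i$.

The arc $\beta_1$ rises from its first foot to height 2. While climbing to height 3, it circles once round the first leg of $\gamma_3$, and then once round the first leg of $\gamma_2$. It then drops vertically to its second foot. We keep it disjoint from the vertical planes containing $\beta_2$ and $\beta_3$. This is possible because its feet and those two legs lie on the same side of each plane. The arc misses $E_1$, and it meets $E_3$ and then $E_2$, once each.

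Attach bands along these arcs to obtain an orientable surface $S$. The bands $\gamma_i$ are untwisted. The bands $\beta_2,\beta_3$ each carry one full twist, chosen to give positive crossings of $K=\partial S$. The band $B$ along $\beta_1$ has any orientable framing.

After a slight tilt, each arc has one maximum and no minimum. So the spine is a braid capped by hooks, and $S$ is regular.

The disc $E_1$ shows that $\gamma_1^+=1$ in $\pi$. Killing $x_1,y_1$ amounts to deleting the first two bands. After that deletion, $E_2$ and $E_3$ show that $\gamma_2^+=\gamma_3^+=1$. So $S$ is $n$-hyperbolic for every $n$.

### 4.2 The invariant

We use the following move.

(†) Suppose the core of an untwisted arch band, together with its chord, bounds a compressing disc. Then deleting the band and cutting $D$ along the chord does not change the boundary link.

To see this, compress along the disc and retract its two copies.

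Apply (†) to $E_1$. It splits $D$ into two halves $D_2,D_3$, joined by $B$. Let $N_i$ be the annulus formed by $D_i$ and the band $\gamma_i$. Let $F_i$ be $N_i$ together with the band $\beta_i$. Then
$$K=\partial(F_2\cup B\cup F_3).$$
Each $\partial F_i$ on its own is an unknot, by (†) applied to $E_i$.

Change a crossing so as to untwist $\beta_2$. Its arch and chord then bound a compressing disc, namely the outer region of their vertical plane together with $\infty$. By (†), $F_2$ is replaced by a disc, so the new knot is the unknot $\partial F_3$.

Smoothing the same crossing gives $\partial(N_2\cup B\cup F_3)$. This consists of an unknotted boundary circle of $N_2$ and a knot $K_1$. Their linking number is zero because $N_2$ is untwisted. By (1),
$$P(K)-1=(1-s)(P(K_1)-1).$$

Do the same to $K_1$ at the band $\beta_3$. The crossing change gives a boundary circle of $N_2$, which is an unknot. The smoothing gives an unknotted boundary circle of $N_3$ and a knot $R$. Their linking number is zero because $N_2,N_3$ are untwisted and unlinked. Hence
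$$P(K)-1=(1-s)^2(P(R)-1),\qquad\text{so}\qquad c_4(K)=-a_2(R).$$

The knot $R$ is the band sum along $B$ of two circles bounding disjoint discs. Each disc is a piece of $D_i$ together with a copy of $E_i$. The band leaves disc 2, pierces disc 3, pierces disc 2, and ends on disc 3. The resulting ribbon disc has group
$$\langle m_2,m_3\mid m_2W=Wm_3\rangle,\qquad W=m_3^{\,i}m_2^{\,j},\quad i,j\in\{\pm1\}.$$

For a ribbon knot with one band, $\Delta(t)\doteq f(t)f(t^{-1})$, where $f$ is the abelianized Fox derivative of the relator with respect to either generator [T, FM]. Here $f=1-t^i+t^{i+j}$. Up to $t\mapsto t^{-1}$, this is $1-t+t^2$ or $2-t$. So $R$ has the Alexander polynomial of the square knot or of the stevedore knot, and $a_2(R)=\pm2$.

Thus $c_4(K)=\pm2$, which proves Theorem B. ∎

## 5. Proof of Corollary C

Theorem A gives $l\le2$. For the converse, let $S$ be $n$-hyperbolic with $n\ge1$, and let $V$ be its Seifert matrix. A push-off of $\gamma_i$ has linking number zero with $\gamma_j$ and $\beta_j$ for all $j\ge i$.

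In particular, the row or the column of $\gamma_1$ in $V$ is zero. Since $V-V^T$ is the symplectic form, the row and column of $\gamma_1$ in $V-tV^T$ each have a single nonzero entry. That entry is a unit and sits at $\beta_1$. Expanding the determinant along this row and column removes the first pair.

Repeating the argument gives $\Delta=1$, so $a_2=0$. Every invariant of order $\le2$ is a linear combination of $1$ and $a_2$. ∎

## 6. Proof of Theorem D

As in [KL1], we remove one pair of bands at a time using Dehn's lemma. A combed braid replaces the analysis of projections. The retractions used below are a standard device for Brunnian braids; compare [S2].

Let $S'$ be $S$ with its first two bands deleted. It satisfies the same hypotheses. By induction on the genus, it suffices to show that $\partial S$ and $\partial S'$ have the same invariants of order $\le n$.

**Step 1: comb the first strand.** A small ball about the vertex meets $S$ in a disc. Outside the ball, the spine is a trivial tangle $T$ of $m=2g$ arcs. Let $A$ be the arc belonging to $\gamma_1$. Let $\eta$ join the ends of $A$ on the boundary sphere, through the hemisphere on the side of the given push-off.

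Choose coordinates in which the $j$th arc ends at the points $2j-1,2j$, the first arc is $A$, and $\eta$ is the segment $[1,2]$. Then $T=H\sigma$, where $H$ consists of $m$ standard hooks and $\sigma$ is a pure braid.

Form $\sigma'$ from $\sigma$ by deleting strand 1 and doubling strand 2. Then $\sigma=w\sigma'$, where $w$ lies in the free group $F$ of braids in which only strand 1 moves. This group has a basis $z_2,\dots,z_{2m}$, where $z_j$ takes strand 1 round strand $j$, passing in front of the strands between them. The tangle $H\sigma'$ is $T$ with $A$ replaced by a pushed-in copy of $\eta$.

For $u\in F$, form a surface $S(u)$ from the same disc and bands along $Hu\sigma'$, keeping the self-linking number of each circle as in $S$. Put $K(u)=\partial S(u)$. Then $K(w)=\partial S$, and $K(u)$ depends only on the tangle $Hu$.

Lemma 1 applies to $K(u)$. The inserted braid is the double of $u$, together with full twists in the first band that compensate for the linking of strands 1 and 2.

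The self-linking number of $\gamma_1$ is zero, as we see by keeping only $x_1$. So $\gamma_1$ bounds a compressing disc for $S(1)$. Because the spine is paired, $S(1)$ is $S'$ with a punctured torus attached along one arc. Compression turns this torus into a disc. Thus $K(1)=\partial S'$.

Let $M=\{u\in F:Hu=H\}$, where equality means isotopy relative to the boundary. This is a subgroup of $F$. By Lemma 1(1), it remains to prove
$$w\in M\,F^{(n+1)}. \tag{5}$$

**Step 2: apply Dehn's lemma.** For $U\subset\{2,\dots,m\}$, let $r_U:F\to F$ kill $z_{2j-1},z_{2j}$ for all $j\in\{2,\dots,m\}\setminus U$ and fix the other generators. We claim that $r_U(w)\in M$ whenever $|U|\le n$.

Delete all arcs of $T$ except $A$ and those indexed by $U$. The push-off of $\gamma_1$ is a simple closed curve on the boundary of the new tangle exterior, running along $A$ and back along $\eta$. By hypothesis it is null-homotopic there. By Dehn's lemma it bounds an embedded disc, which isotopes $A$ onto $\eta$ while missing the other arcs.

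So $Hw\sigma'$ and $H\sigma'$ become equal after the deletion. Cancelling $\sigma'$ shows that $Hw$ and $H$ do too. In $H\,r_U(w)$, the deleted arcs are straight hooks lying behind all the others, so the isotopy can be performed in front of them. This proves the claim.

**Step 3: remove the short terms.** List the sets $U$ with $|U|\le n$ as $U_1,\dots,U_N$, and write $r_t=r_{U_t}$. These retractions commute, since $r_Ur_{U'}=r_{U\cap U'}$. The subgroup $M_0\subset M$ generated by the $r_t(w)$ is preserved by every $r_t$. Define
$$w_0=w,\qquad w_t=r_t(w_{t-1})^{-1}w_{t-1}.$$
By induction, $w_t\in M_0w$ and $r_i(w_t)=1$ for all $i\le t$.

A nonconstant Magnus monomial of degree $\le n$ uses only variables kept by some $r_t$. Its coefficient in $w_N$ therefore equals its coefficient in $r_t(w_N)=1$, which is zero. Hence $w_N\in F^{(n+1)}$. This proves (5) and Theorem D. ∎

## 7. Consequences and a remaining question

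The two examples contradict different steps of [KL1].

- Theorem A contradicts Proposition 3.3 there, which asserts that a band representing a deep commutator can be straightened without changing invariants of low order.
- Theorem B shows that the genus induction in the proof of Theorem 3.2 also fails. For a spine that is not paired, compressing along $\gamma_1$ differs from deleting the first pair of bands.

Theorems 4.3, 5.4 and 5.6 of [KL1] are derived from Proposition 3.3, so their proofs do not stand either.

One restricted question is not settled here. If a fixed knot is $n$-hyperbolic for every $n$ by means of *paired* spines, which may vary with $n$, must all its Vassiliev invariants vanish? The knots in Theorem A vary with $n$, and the spine in Theorem B is not paired.
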